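\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\title[Terwilliger algebras of twisted Grassmann graphs]
{Terwilliger algebras of twisted Grassmann graphs in the non-thin case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\tG}{\tilde{\Gamma}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bc}{\mathbf{c}}
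\newcommand{\bo}{\mathbf{o}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{Tr}}

\begin{document}
\begin{abstract}
The twisted Grassmann graphs are distance-regular graphs with the
parameters of Grassmann graphs and with two orbits of vertices.
Tanaka and Wang found the irreducible modules of their Terwilliger
algebras for base vertices in the smaller orbit, where all modules are thin.
We solve the remaining case, that of the larger orbit, for every field and
every diameter, by means of the character sums which Kurihara used for
attenuated spaces. We give explicit matrices for all irreducible modules,
their isomorphism classes and their multiplicities. The non-thin modules have
shape $(1,2,\ldots,2,1)$ and are indexed by the roots of explicit quadratic
polynomials. We also obtain the spectra of all subconstituents.
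\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Fix a prime power $q$, an integer $D\ge 2$, a vector space $V$ of dimension
$2D+1$ over $\mathbb{F}_q$, and a hyperplane $H$ of $V$. We write $h=q-1$,
$[j]=(q^j-1)/h$, and $\qbinom{\ell}{j}$ for the Gaussian coefficient.
Consider three sets of subspaces of $V$:
\begin{gather*}
\X'=\{\fy\not\subset H\mid \dim\fy=D+1\},\qquad
\X^0=\{\fy\subset H\mid \dim\fy=D+1\},\\
\X''=\{\fy\subset H\mid \dim\fy=D-1\}.
\end{gather*}
Call $\fy$ and $\fw$ adjacent if $\dim\fy+\dim\fw-2\dim(\fy\cap\fw)=2$.
The resulting graph $\Gamma$ on $\X'\cup\X^0$ is the Grassmann graph
$J_q(2D+1,D+1)$. The resulting graph $\tG$ on $\X'\cup\X''$ is the
{\it twisted Grassmann graph}.

In 2005, van Dam and Koolen~\cite{DK} proved that $\tG$ is distance-regular
with the same intersection numbers as $\Gamma$, but is not vertex-transitive.
The orbits of its automorphism group are $\X'$ and $\X''$.
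The Terwilliger algebra $T(\fx)$ of a distance-regular graph with respect to
a vertex $\fx$ was introduced in~\cite{Ter}. Its irreducible modules are known
for Grassmann graphs~\cite{Ter,LIW}. The survey of van Dam, Koolen and
Tanaka~\cite[\S18.10]{DKT} poses the problem of determining this algebra for
the forms graphs and for the twisted Grassmann graphs. We are concerned with
the latter. Bang, Fujisaki and Koolen~\cite{BFK} computed the spectra of the
local graphs of $\tG$, which govern the modules of endpoint $1$.
In 2020, Tanaka and Wang~\cite{TW} found all irreducible modules for
$\fx\in\X''$, where $T(\fx)$ is thin. For $\fx\in\X'$ we know of no earlier
description of the modules of endpoint greater than $1$.

Our purpose is to determine $T(\fx)$ and all its irreducible modules for
$\fx\in\X'$. Together with~\cite{TW}, this settles the problem for the twisted
Grassmann graphs.

We use the idea by which Kurihara~\cite{Kur} computed the character tables of
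the association schemes based on attenuated spaces. One regards a subspace as
a smaller subspace together with a linear map, takes the characters of the
group of linear maps, and extends them by zero. A character of rank $\rho$
then reduces the question to a Grassmann-type question in dimension smaller by
$\rho$. The characters go back to Delsarte~\cite{Del}, and closely related
decompositions of the subspace lattice occur in the work of
Dunkl~\cite{Dun}, Srinivasan~\cite{Sri} and Watanabe~\cite{Wat}.
We apply the idea to $\Gamma$ and $\tG$ simultaneously. It confines the
difference between the two graphs to blocks that have dimension at most four
at each distance from $\fx$, and we decompose these blocks explicitly.

Terwilliger algebras are a main tool in the classification of
$Q$-polynomial distance-regular graphs, and that use requires knowing
which modules can occur for given intersection numbers. Hobart and
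Ito~\cite{HI} described the possible non-thin modules of endpoint $1$ for
classical parameters. Our result exhibits non-thin modules of every endpoint
from $1$ to $D-2$ for the intersection numbers of a Grassmann graph.

Section~\ref{sec:main} recalls the basic notions, defines two families of
modules, and derives the main theorem from Lemma~\ref{lem:key}.
That lemma is proved in Section~\ref{sec:proof}.
In Section~\ref{sec:sub} we compare the subconstituents of $\tG$ with those of
$\Gamma$. Appendix~\ref{sec:formula} collects formulas on the subspace lattice
and some elementary identities.

\section{Terwilliger algebras of twisted Grassmann graphs}
\label{sec:main}
We first recall some terminology; see~\cite{DKT,Ter} for details.
Fix $\fx\in\X'$. It is a vertex of both $\Gamma$ and $\tG$, and in either graph
the distance from $\fx$ to $\fy$ is
\begin{equation}
\label{eq:dist}
\tfrac12(\dim\fx+\dim\fy)-\dim(\fx\cap\fy)
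\end{equation}
(see~\cite{DK,TW}). The {\it standard module} of either graph is the space of
complex functions on its vertices. Let $A$ be the adjacency operator, and let
$E^*_i$ be the projection onto the functions supported at distance $i$ from
$\fx$. The {\it Terwilliger algebra} $T=T(\fx)$ is generated by $A$ and
$E^*_0,\ldots,E^*_D$. It is semisimple, since these operators are self-adjoint.
We replace the generator $A$ by
\[
B=h^2(A+[D+1]I)+2q^{D+1}I,
\]
whose eigenvalues are $q^j+q^{2D+2-j}$ $(0\le j\le D)$ in both graphs.

For a $T$-module $W$ we call $E^*_iW$ its $i$-th {\it level}.
If $W$ is irreducible, its {\it endpoint} is the least $i$ with
$E^*_iW\neq0$, its {\it shape} is the sequence of dimensions of the nonzero
levels, and it is {\it thin} if these dimensions all equal $1$.
An isomorphism of modules is a linear bijection that preserves levels and
commutes with $B$. In this sense we may compare modules of $\Gamma$ with
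modules of $\tG$.

Throughout the paper, for integers $0\le\rho\le D$ and $r$, we abbreviate
\[
n=D-\rho,\qquad N=q^{n+1},\qquad Q=q^r .
\]
Put $\mu_\ell(j)=\qbinom{\ell}{j}-\qbinom{\ell}{j-1}$ for $0\le j\le \ell/2$,
and $\mu_\ell(j)=0$ otherwise. Let $\nu_\rho$ and $\nu'_\rho$ be the numbers of
matrices of rank $\rho$ over $\mathbb{F}_q$ of size $D\times D$ and
$(D+1)\times D$, respectively, and put $\nu_{-1}=0$.

We now define two families of modules by giving the symmetric matrix of
$q^{-\rho}B$ in an orthonormal basis. Entries that are not listed are zero.

\begin{df}
\label{df:G}
Let $0\le\alpha\le(n+1)/2$ and $0\le\beta\le n/2$. Let $\phi_G$ be the monic
quartic with roots $q^\alpha,q^{n+2-\alpha},q^\beta,q^{n+1-\beta}$, and let
$\sigma$ be the sum of these roots. The module $G(\rho,\alpha,\beta)$ has a
basis $w_r$, where $\max\{\alpha,\beta\}\le r\le\min\{n+1-\alpha,n-\beta\}$,
with $w_r$ on level $\rho+r$. The entries of $q^{-\rho}B$ are
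\[
(w_r,w_r):\ Q\bigl(\sigma-(q+1)Q\bigr),\qquad
(w_r,w_{r+1}):\ \sqrt{q^{-1}\phi_G(qQ)}.
\]
For all other integers $\rho,\alpha,\beta$ we put $G(\rho,\alpha,\beta)=0$.
\end{df}

These are the known modules of the Grassmann graph~\cite{Ter,LIW}.
A short proof in our notation is included in Section~\ref{sec:proof}.

\begin{prop}
\label{prop:grass}
The standard module of $\Gamma$ is isomorphic to the direct sum of
$\nu'_\rho\,\mu_{n+1}(\alpha)\mu_n(\beta)$ copies of each $G(\rho,\alpha,\beta)$.
\end{prop}

For the second family, let
\[
L=\{(\rho,\alpha,\beta)\in\mathbb{Z}^3\mid 0\le\rho\le D,\
0\le\alpha\le n/2,\ 0\le\beta\le n/2\}.
\]
For $(\rho,\alpha,\beta)\in L$ put
\[
\gamma=\max\{\alpha,\beta\},\quad a=q^\alpha+q^{n+1-\alpha},\quad
b=q^\beta+q^{n+1-\beta},\quad \Delta=a-b,
\]
and $\phi(u)=(u^2-au+N)(u^2-bu+N)$. Let $z_-<z_+$ be the roots of
\begin{equation}
\label{eq:quad}
z^2-az+N+\Delta=0 .
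\end{equation}
If $\alpha=\beta$, they are $q^\alpha$ and $q^{n+1-\alpha}$.
If $\alpha\neq\beta$, then by Lemma~\ref{lem:z} they are real and
\begin{equation}
\label{eq:zrange}
1\le z_-<q^\gamma,\qquad q^{n+1-\gamma}<z_+,\qquad
z_-=1\iff\beta=0 .
\end{equation}

\begin{df}
\label{df:W}
Let $(\rho,\alpha,\beta)\in L$ with $\alpha\ne\beta$, and let $z\neq1$ be a root
of \eqref{eq:quad}. The module $W(\rho,\alpha,\beta,z)$ has a basis consisting
of $g_r$ $(\gamma\le r\le n-\gamma)$ and $f_r$ $(\gamma<r\le n+1-\gamma)$, with
$g_r$ and $f_r$ on level $\rho+r$. The entries of $q^{-\rho}B$ are
\begin{align}
(g_r,g_r):&\quad Q\bigl(a+b+hz-(q+1)Q\bigr),\label{eq:gg}\\
(f_r,f_r):&\quad Q\bigl(a+b-q^{-1}hz-q^{-1}(q+1)Q\bigr),\label{eq:ff}
\end{align}
and the positive square roots of the following numbers:
\begin{equation}
\label{eq:off}
\begin{gathered}
(g_r,g_{r+1}):\ \phi(qQ)\frac{z-Q}{z-qQ},\qquad
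(f_r,f_{r+1}):\ \phi(Q)\frac{z-qQ}{z-Q},\\
(g_r,f_{r+1}):\ \frac{h^2Q^2\Delta^2(z-1)}{(z-Q)(z-qQ)}.
\end{gathered}
\end{equation}
\end{df}

The numbers \eqref{eq:off} are positive by \eqref{eq:zrange}.
This module has shape $(1,2,\ldots,2,1)$ and dimension $2(n+1-2\gamma)$.
It is thin only when $n=2\gamma$.

\begin{lem}
\label{lem:iso}
The modules in Definitions~\ref{df:G} and~\ref{df:W} are irreducible.
If $2\alpha=n+1$, then $G(\rho,\alpha,\beta)\cong G(\rho+1,\beta,\alpha-1)$,
and there are no other isomorphisms among these modules.
Moreover, a direct sum of modules $G(\rho,\alpha,\beta)$ is determined up to
isomorphism by the spectra of the operators $E^*_iBE^*_i$ on its levels.
\end{lem}

\begin{proof}
The entries \eqref{eq:gg} and \eqref{eq:ff} differ by
$Q(q-q^{-1})(z-Q)\neq0$. Hence, in both families, the projection onto each
basis vector is a polynomial in $B$ and the $E^*_i$.
The nonzero off-diagonal entries connect all basis vectors, so the modules are
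irreducible. The lowest and highest levels are one-dimensional. Let
$\lambda$ and $\lambda'$ be the diagonal entries of $B$ on these two levels,
each divided by $q^i$, where $i$ is the level. They are isomorphism invariants.

Consider $G(\rho,\alpha,\beta)$, and let $e_1\le e_2<e_3\le e_4$ be the exponents
of the roots of $\phi_G$. Then $\{e_1,e_2\}=\{\alpha,\beta\}$, the index $r$ runs
from $e_2$ to $e_3-1$, and $e_1+e_4$ equals $n+2$ if $\alpha\le\beta$ and $n+1$
otherwise. The endpoint is $i_0=\rho+e_2$, and
\[
\lambda=q^{e_1}+(q^{e_3}-q^{e_2+1})+q^{e_4}.
\]
If $e_3>e_2+1$, the nonzero digits of $\lambda$ in base $q$ are in the positions
$e_1$, $e_2+1,\ldots,e_3-1$ and $e_4$. There are at least three of them, and
with $i_0$ they determine $(\rho,\alpha,\beta)$.
If $e_3=e_2+1$, the module is one-dimensional and $\lambda$ has two nonzero
digits. This happens when $\alpha\le\beta=n/2$ and when $2\alpha=n+1$, and then
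$(i_0,e_1,e_4)$ is $(D-\beta,\alpha,2\beta+2-\alpha)$ and
$(D+1-\alpha,\beta,2\alpha-\beta)$, respectively.
This gives exactly the stated isomorphisms within the first family.
It also shows that $(i_0,\lambda)$ determines the isomorphism class.
So in a direct sum, the spectrum on the lowest level determines the summands of
least endpoint. Removing them and repeating proves the last assertion.

The extreme levels of $W(\rho,\alpha,\beta,z)$ are $\rho+\gamma$ and
$D+1-\gamma$, and they determine $\rho$ and $\gamma$. Then
\[
\lambda=a+b+hz-(q+1)q^\gamma,\qquad
\lambda'=a+b-q^{-1}hz-(q+1)q^{n-\gamma}
\]
determine $z$ and $a+b$. Since $a+b$ is a sum of four distinct powers of $q$,
it determines $\{\alpha,\beta\}$. Suppose that $z$ solves \eqref{eq:quad} for
both $(\alpha,\beta)$ and $(\beta,\alpha)$. Subtracting the two equations gives
$z=2$, and so $a+b=N+4$. This is impossible, since $N+4$ has at most three
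nonzero digits in base $q$.

Finally, suppose that $W(\rho,\alpha,\beta,z)\cong G(\rho',\alpha',\beta')$.
Then $n=2\gamma$ and both modules have dimension $2$.
The sum of the two levels is $D+\rho+1$ for the first module, and $D+\rho'$ or
$D+\rho'+1$ for the second. Thus $\rho'\in\{\rho,\rho+1\}$, and the exponent
$e_2=\rho+\gamma-\rho'$ of the second module is $\gamma$ or $\gamma-1$.
Comparing $\lambda-\lambda'$ gives $q^{-1}h(q+1)z=h(q+1)q^{e_2}$.
Hence $z\in\{q^\gamma,q^{\gamma+1}\}$, contrary to \eqref{eq:zrange}.
\end{proof}

Put $\kappa(\rho,\alpha,\beta)=\nu_\rho\,\mu_n(\alpha)\mu_n(\beta)$ for
$(\rho,\alpha,\beta)\in L$, and $\kappa=0$ outside $L$.
The next lemma locates the difference between the two graphs.

\begin{lem}
\label{lem:key}
There is a module $\mathcal{C}$ such that the standard modules of $\Gamma$ and
$\tG$ are isomorphic to
\[
\mathcal{C}\oplus\bigoplus_{L}\kappa(\rho,\alpha,\beta)\,
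\mathcal{B}(\rho,\alpha,\beta)
\quad\text{and}\quad
\mathcal{C}\oplus\bigoplus_{L}\kappa(\rho,\alpha,\beta)\,
\tilde{\mathcal{B}}(\rho,\alpha,\beta),
\]
respectively, where
\begin{align*}
\mathcal{B}(\rho,\alpha,\beta)&=G(\rho,\alpha,\beta)\oplus G(\rho,\alpha+1,\beta)
\oplus G(\rho+1,\alpha,\beta)\oplus G(\rho+1,\alpha,\beta-1),\\
\tilde{\mathcal{B}}(\rho,\alpha,\beta)&=
\begin{cases}
\mathcal{B}(\rho,\alpha,\beta)&\text{if $\alpha=\beta$,}\\
W(\rho,\alpha,0,z_+)\oplus G(\rho,1,\alpha)&\text{if $\alpha>\beta=0$,}\\
W(\rho,\alpha,\beta,z_+)\oplus W(\rho,\alpha,\beta,z_-)&\text{otherwise.}
\end{cases}
\end{align*}
\end{lem}

The proof is postponed to Section~\ref{sec:proof}.
To state the main theorem, let $\kappa^\circ(\rho,\alpha,\beta)$ be
$\kappa(\rho,\alpha,\beta)$ if $\alpha\neq\beta$ and $0$ if $\alpha=\beta$.
For $(\rho,\alpha,\beta)$ as in Definition~\ref{df:G}, put
\begin{align*}
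M(\rho,\alpha,\beta)={}&\nu'_\rho\,\mu_{n+1}(\alpha)\mu_n(\beta)
+\delta_{\alpha,1}\,\kappa^\circ(\rho,\beta,0)
-\kappa^\circ(\rho,\alpha,\beta)-\kappa^\circ(\rho,\alpha-1,\beta)\\
&-\kappa^\circ(\rho-1,\alpha,\beta)-\kappa^\circ(\rho-1,\alpha,\beta+1).
\end{align*}

\begin{thm}
\label{thm:main}
Let $T$ be the Terwilliger algebra of $\tG$ with respect to $\fx\in\X'$.
\begin{enumerate}
\item The standard module is isomorphic to the direct sum of
$M(\rho,\alpha,\beta)$ copies of each $G(\rho,\alpha,\beta)$ and
$\kappa(\rho,\alpha,\beta)$ copies of each $W(\rho,\alpha,\beta,z)$.
\item The following is a complete list of pairwise non-isomorphic irreducible
$T$-modules:
\begin{enumerate}
\item $G(\rho,\alpha,\beta)$ for $(\rho,\alpha,\beta)\in L$, except when
$\rho=\alpha=0<\beta$;
\item $W(\rho,\alpha,\beta,z)$ for $(\rho,\alpha,\beta)\in L$ with
$\alpha\ne\beta$, where $z\neq1$ is a root of \eqref{eq:quad}.
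\end{enumerate}
\item Write $\mathrm{M}_d$ for the algebra of complex $d\times d$ matrices. Then
\[
T\cong\bigoplus_{n=0}^{D}\Bigl(\mathrm{M}_{n+1}\oplus
\bigoplus_{\gamma=1}^{\lfloor n/2\rfloor}\bigl(
\mathrm{M}_{n+1-2\gamma}^{\,\oplus(\gamma+1-\delta_{n,D})}\oplus
\mathrm{M}_{n+2-2\gamma}^{\,\oplus\gamma}\oplus
\mathrm{M}_{2(n+1-2\gamma)}^{\,\oplus(4\gamma-1)}\bigr)\Bigr).
\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Lemma~\ref{lem:key} and semisimplicity, the standard module of $\tG$
arises from that of $\Gamma$ by removing $\kappa^\circ(\rho,\alpha,\beta)$ copies
of each $\mathcal{B}(\rho,\alpha,\beta)$ and inserting equally many copies of
$\tilde{\mathcal{B}}(\rho,\alpha,\beta)$. Now apply Proposition~\ref{prop:grass}.

(2) Since $T$ is semisimple and acts faithfully on the standard module, every
irreducible $T$-module occurs there. We have $\kappa>0$ on $L$. Also
$M(0,0,0)=1$, and $M(0,0,\beta)=\mu_D(\beta)-\mu_D(\beta)=0$ for $\beta>0$.
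Let $(\rho,\alpha)\neq(0,0)$. Appending a row to a square matrix shows that
$\nu'_\rho=q^\rho\nu_\rho+q^{\rho-1}(N-1)\nu_{\rho-1}$. Hence
\begin{align*}
M(\rho,\alpha,\beta)\ge{}&\nu_\rho\,\mu_n(\beta)
\bigl(q^\rho\mu_{n+1}(\alpha)-\mu_n(\alpha)-\mu_n(\alpha-1)\bigr)\\
&+\nu_{\rho-1}\,\mu_{n+1}(\alpha)
\bigl(q^{\rho-1}(N-1)\mu_n(\beta)-\mu_{n+1}(\beta)-\mu_{n+1}(\beta+1)\bigr).
\end{align*}
By Lemma~\ref{lem:mu}, the first term is positive and the second is
non-negative. So $M(\rho,\alpha,\beta)>0$, and (2) follows from
Lemma~\ref{lem:iso}.

(3) Fix $n$ and $\gamma$. There are $\gamma+1$ modules $G$ with
$\alpha\le\beta=\gamma$, each of dimension $n+1-2\gamma$, and one of them is
excluded when $n=D$ and $\gamma\ge1$. There are $\gamma$ modules $G$ with
$\beta<\alpha=\gamma$, each of dimension $n+2-2\gamma$. For $\gamma\ge1$ there
are $2\gamma$ pairs with $\alpha\neq\beta$. Each gives two modules $W$, except
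that $(\gamma,0)$ gives one. Wedderburn's theorem finishes the proof.
\end{proof}

The {\it dual endpoint} of an irreducible module is the least $j$ such that
$q^j+q^{2D+2-j}$ is an eigenvalue of $B$ on it.

\begin{cor}
Each module in Theorem~\ref{thm:main} (2) has endpoint
$\rho+\max\{\alpha,\beta\}$ and dual endpoint $\rho+\alpha+\beta$.
\end{cor}

\begin{proof}
The endpoint is read off from the definitions.
Let $(s_0,\ldots,s_d)$ be the shape and $t$ the dual endpoint.
Since $\tG$ is $Q$-polynomial, the results of Ito, Tanabe and
Terwilliger~\cite{ITT} give $s_j=s_{d-j}$, and show that the eigenvalues of $B$
on the module are $q^{t+j}+q^{2D+2-t-j}$ with multiplicity $s_j$
$(0\le j\le d)$. Thus $\tr B=(q^t+q^{2D+2-t-d})\sum_js_jq^j$.
Let $e_1\le\cdots\le e_4$ be the exponents of the roots of $\phi_G$ or $\phi$.
We sum the diagonal entries, pairing $g_r$ with $f_{r+1}$ in the second family,
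and use $(q+1)\sum Q^2=(q^{e_2}+q^{e_3})\sum Q$ for the range $e_2\le r<e_3$.
This gives $\tr B=q^{\rho+e_2}(q^{e_1}+q^{e_4})\sum_js_jq^j$.
As $t+d\le D$, comparison of the smaller exponents yields $t=\rho+e_1+e_2$.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}
\label{sec:proof}
On the functions on the set of subspaces of a finite vector space, define
\[
(\sU f)(\fy)=\sum_{\fw\subset\fy,\ \dim\fy/\fw=1}f(\fw),\qquad
(\sL f)(\fy)=\sum_{\fw\supset\fy,\ \dim\fw/\fy=1}f(\fw).
\]
These operators are adjoint to each other.

Let $C$ be a subspace of $V$, and choose an identification $V=C\oplus V/C$.
A subspace $\fy$ of $V$ corresponds to a triple $(\fy_1,\fy_2,\xi)$, where
$\fy_1=\fy\cap C$, $\fy_2=(\fy+C)/C$, and $\xi:\fy_2\to C/\fy_1$ is the linear map
with graph $\fy/\fy_1$. For fixed $\fy_1$, the pairs $(\fy_2,\xi)$ form an
attenuated space, and the following is the pairing of~\cite{Kur}.

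\begin{df}
Fix a non-trivial additive character $\chi$ of $\mathbb{F}_q$.
For a linear map $\psi:C\to V/C$, put
\[
\langle\psi,\fy\rangle=
\begin{cases}
\chi(\tr(\psi\circ\xi))&\text{if $\fy_1\subset\ker\psi$ and $\im\psi\subset\fy_2$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{df}

Let $\psi$ have rank $\rho$. Let $\Lambda_\psi$ be the space of functions of a
subspace of $\ker\psi$ and a subspace of $(V/C)/\im\psi$.
Denote by $r$ the codimension of the first argument and by $k$ the dimension of
the second. Give $\Lambda_\psi$ the inner product with weight $q^{rk}$, and let
$\sU_i,\sL_i$ act on the $i$-th argument. For $w\in\Lambda_\psi$ define
\[
(\iota_\psi w)(\fy)=q^{-\rho(r+k)/2}\,\langle\psi,\fy\rangle\,
w(\fy_1,\fy_2/\im\psi),
\]
which is understood to be $0$ when $\langle\psi,\fy\rangle=0$.

\begin{lem}
\label{lem:fourier}
The space of functions on the subspaces of $V$ is the orthogonal direct sum of
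the spaces $\iota_\psi\Lambda_\psi$. Each $\iota_\psi$ is a scalar multiple of an
isometry, and
\[
\sU\iota_\psi=q^{\rho/2}\iota_\psi(q^k\sU_1+\sU_2),\qquad
\sL\iota_\psi=q^{\rho/2}\iota_\psi(\sL_1+q^r\sL_2).
\]
\end{lem}

\begin{proof}
For fixed $(\fy_1,\fy_2)$, the nonzero functions
$\xi\mapsto\langle\psi,\fy\rangle$ are the characters of
$\mathrm{Hom}(\fy_2,C/\fy_1)$, each occurring once.
This group has order $q^{(\rho+r)(\rho+k)}$. Hence we have the orthogonal
decomposition, and $\|\iota_\psi w\|^2=q^{\rho^2}\|w\|^2$.

A hyperplane $\fw$ of $\fy$ is of one of two kinds. In the first, $\fw_1=\fy_1$,
$\fw_2$ is a hyperplane of $\fy_2$, and the map of $\fw$ is the restriction of
$\xi$. Then $\langle\psi,\fw\rangle=\langle\psi,\fy\rangle$ if
$\im\psi\subset\fw_2$, and $\langle\psi,\fw\rangle=0$ otherwise.
These hyperplanes contribute $q^{\rho/2}\sU_2$.
In the second kind, $\fw_2=\fy_2$, $\fw_1$ is a hyperplane of $\fy_1$, and the map
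of $\fw$ runs over the lifts of $\xi$, which form a coset of
$\mathrm{Hom}(\fy_2,\fy_1/\fw_1)$. For fixed $\fw_1$, the sum of
$\langle\psi,\fw\rangle$ over this coset is
$q^{\dim\fy_2}\langle\psi,\fy\rangle$. Indeed, if $\psi$ vanishes on $\fw_1$ but
not on $\fy_1$, and $\im\psi\subset\fy_2$, we are summing a non-trivial character,
and in all other cases the summand is constant.
These hyperplanes contribute $q^{-\rho/2}q^{\rho+k}\sU_1$.
This proves the formula for $\sU$, and the one for $\sL$ is its adjoint.
\end{proof}

We shall use the orthogonal bases of {\it chains} in
Proposition~\ref{prop:chain}. In the first argument the chains are indexed by
codimension. For a chain $(u_r)$ of type $\alpha$ in the first argument and a
chain $(v_j)$ of type $\beta$ in the second, we write
\[
\sL_1u_r=u_{r+1},\quad \sU_1u_r=X_ru_{r-1},\qquad
\sU_2v_j=v_{j+1},\quad \sL_2v_j=Y_jv_{j-1}
\]
for $r\ge\alpha$ and $j\ge\beta$. Here $X_\alpha=Y_\beta=0$.

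\begin{proof}[Proof of Proposition \ref{prop:grass}]
Take $C=\fx$. There are $\nu'_\rho$ maps $\psi$ of rank $\rho$, and for each of them
the two arguments are subspaces of spaces of dimensions $n+1$ and $n$.
The vertices of $\Gamma$ are given by $k=r$, and their distance from $\fx$ is
$\rho+r$. Since $A+[D+1]I=\sU\sL$ on $\Gamma$, Lemma~\ref{lem:fourier} shows that
the vectors $w_r=\iota_\psi(u_r\otimes v_r)$ satisfy
\[
q^{-\rho}(A+[D+1]I)w_r=w_{r+1}+Q(X_{r+1}+Y_r)w_r+q^{-1}Q^2X_rY_r\,w_{r-1}.
\]
Insert the values of $X_r$ and $Y_r$ from Proposition~\ref{prop:chain} and
normalize the $w_r$. The result is $G(\rho,\alpha,\beta)$.
\end{proof}

From now on $C=\fx\cap H$, so that $V/C=H/C\oplus\fx/C$.
We have $\fy\subset H$ if and only if $\fy_2\subset H/C$. Also
$\dim(\fx\cap\fy)$ equals $\dim\fy_1+1$ if $\fx/C\subset\fy_2$, and $\dim\fy_1$
otherwise.

Following~\cite{DK}, say that a $D$-dimensional subspace $\fw$ is incident with
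$\fy\in\X'\cup\X^0$ if $\fw\subset\fy$, and with $\fy\in\X''$ if
$\fy\subset\fw\subset H$. In either graph, each vertex is incident with $[D+1]$
such subspaces. Two distinct vertices are incident with exactly one common such
subspace if they are adjacent, and with none otherwise. Therefore
\[
A+[D+1]I=\sS^*\sS,
\]
where $\sS f=\sL f$ for $f$ supported on $\X'\cup\X^0$, and $\sS f$ is the
restriction of $\sU f$ to the subspaces of $H$ for $f$ supported on $\X''$.

Fix $\psi$ of rank $\rho$ with $\im\psi\subset H/C$. There are $\nu_\rho$ such maps.
Then $\dim\ker\psi=n$ and $(V/C)/\im\psi=H'\oplus e$, where the $n$-dimensional
space $H'$ and the line $e$ are the images of $H$ and $\fx$.
We work in $\Lambda_\psi$ and omit the factor $q^{\rho/2}$ from $\sS$ and $\sS^*$.
With this convention,
\begin{equation}
\label{eq:BS}
q^{-\rho}B=h^2\sS^*\sS+2NI .
\end{equation}
Fix a chain $(u_r)$ of type $\alpha$ on $\ker\psi$ and a chain $(v_j)$ of type
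$\beta$ on $H'$. Thus $(\rho,\alpha,\beta)\in L$, and with $X=X_r$, $Y=Y_r$ we have
\begin{equation}
\label{eq:XY}
h^2X=a-Q-N/Q,\qquad h^2Y=b-Q-N/Q,\qquad h^4Q^2XY=\phi(Q).
\end{equation}
Let $\pi$ be the projection of $H'\oplus e$ onto $H'$.
Define four functions on the $j$-dimensional subspaces $y$ of $H'\oplus e$,
each being zero outside the stated set:
\begin{align*}
o_j(y)&=v_j(y)&&(y\subset H'),&
p_j(y)&=v_{j-1}(y\cap H')&&(y\not\subset H',\ e\not\subset y),\\
t_j(y)&=v_{j-1}(y\cap H')&&(e\subset y),&
m_j(y)&=v_j(\pi y)&&(y\not\subset H',\ e\not\subset y).
\end{align*}
Put $s_j=t_j+p_j$ and $\tilde m_j=m_j+o_j$. Sort the subspaces covering or covered
by $y$ according to their intersection with $H'$ (for $o_j,s_j$) or their image
under $\pi$ (for $t_j,\tilde m_j$). This gives
\begin{equation}
\label{eq:second}
\begin{aligned}
\sU_2o_j&=o_{j+1}+s_{j+1},&\sL_2o_j&=Y_jo_{j-1},\\
\sU_2s_j&=qs_{j+1},&\sL_2s_j&=Y_{j-1}s_{j-1}+q^{n+1-j}o_{j-1},\\
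\sU_2t_j&=t_{j+1},&\sL_2t_j&=Y_{j-1}t_{j-1}+\tilde m_{j-1},\\
\sU_2\tilde m_j&=\tilde m_{j+1}+q^jt_{j+1},\qquad&
\sL_2\tilde m_j&=qY_j\tilde m_{j-1}.
\end{aligned}
\end{equation}
Here and below, a formula for the action of an operator is asserted whenever the
indices of $u$ and $v$ in the vector acted upon are at least $\alpha$ and $\beta$.
Any term on the right with a smaller index has the factor $X_\alpha=0$ or
$Y_\beta=0$. Now set
\begin{gather*}
\bt_r=u_r\otimes t_{r+1},\qquad \bm_r=u_{r-1}\otimes m_r,\qquad
\bp_r=u_{r-1}\otimes p_r,\\
\bc_r=u_r\otimes o_{r-1},\qquad \bo_r=u_{r-1}\otimes o_r .
\end{gather*}
The first three are supported on $\X'$, while $\bc_r$ is supported on $\X''$ and
$\bo_r$ on $\X^0$. By \eqref{eq:dist}, all five lie on level $\rho+r$.
Let $\tilde{\mathcal{B}}$ be the span of all $\bt_r,\bm_r,\bp_r,\bc_r$, and let
$\mathcal{B}$ be the span of all $\bt_r,\bm_r,\bp_r,\bo_r$.
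We call these spaces {\it blocks}.
Let $R$ be the part of $\sS^*\sS$ that raises the level by one. On level $\rho+r$,
write the level-preserving part as $Q(X+Y)I+F$.

\begin{lem}
\label{lem:table}
The block $\tilde{\mathcal{B}}$ is a module for $\tG$, and on it
\begin{align*}
R\bt_r&=\bt_{r+1}+Q\bm_{r+1}+Q\bc_{r+1},&
F\bt_r&=h^{-1}Q(a-2Q)\bt_r+Q^2(X\bm_r+Y\bc_r),\\
R\bm_r&=\bm_{r+1}-\bp_{r+1},&
F\bm_r&=(Q-1)\bt_r-q^{-1}QY(\bp_r-h\bc_r),\\
R\bc_r&=\bc_{r+1}+\bp_{r+1},&
F\bc_r&=\bt_r+q^{-1}QX(\bp_r-h\bc_r),\\
R\bp_r&=q\bp_{r+1},&
F\bp_r&=h\bt_r-\frac{Q}{q}\bm_r+\frac{N-Q}{q}\bc_r+\frac{Q^2-N}{qh}\bp_r .
\end{align*}
The block $\mathcal{B}$ is a module for $\Gamma$. On it the same formulas hold with
$\bc$ replaced by $\bo$, except that $Y$ becomes $X$ in $F\bt_r$, and $X$ becomes
$Y$ in $F\bo_r$.
\end{lem}

\begin{proof}
Write $\check t_r=u_r\otimes t_r$, and define $\check m_r,\check p_r,\check o_r$
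in the same way. By Lemma~\ref{lem:fourier} and \eqref{eq:second},
\begin{align*}
\sS\bt_r&=\check t_{r+1}+Q(Y\check t_r+\check m_r+\check o_r),\\
\sS\bm_r&=\check m_r+q^{-1}QY(q\check m_{r-1}+h\check o_{r-1}),\\
\sS\bp_r&=\check p_r+q^{-1}Q\bigl(Y_{r-1}\check p_{r-1}-\check m_{r-1}
+(N/Q-1)\check o_{r-1}\bigr),\\
\sS\bc_r&=\check o_r+q^{-1}QX\check o_{r-1},\qquad
\sS\bo_r=\check o_r+q^{-1}QY\check o_{r-1},\\
\sS^*\check t_r&=QX\bt_{r-1}+\bt_r,\qquad
\sS^*\check p_r=QX\bp_r+h\bt_r+q\bp_{r+1},\\
\sS^*\check m_r&=QX\bm_r+(Q-1)\bt_r+\bm_{r+1}-\bp_{r+1},\\
\sS^*\check o_r&=\bt_r+\bp_{r+1}+
\begin{cases}
QY\bc_r+\bc_{r+1}&\text{in $\tG$,}\\
QX\bo_r+\bo_{r+1}&\text{in $\Gamma$.}
\end{cases}
\end{align*}
So each block is invariant under $\sS^*\sS$. The formulas follow by composing
these identities and applying \eqref{eq:shift}.
\end{proof}

We also need the inner products. Among the subspaces $y\not\subset H'$ of
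dimension $r$ that do not contain $e$, there are $Q-1$ with given $\pi y$, there
are $N/Q-1$ with given $y\cap H'$, and there are $h$ with a given flag
$y\cap H'\subset\pi y$. Put
$\tau_r=\|\bt_r\|^2=q^{r(r+1)}\|u_r\|^2\|v_r\|^2$, which is positive for
$\gamma\le r\le n-\gamma$. By Proposition~\ref{prop:chain}, for $r>\gamma$ we have
\begin{equation}
\label{eq:gram}
\begin{gathered}
\tau_r=Q^2XY\tau_{r-1},\qquad \|\bc_r\|^2=X\tau_{r-1},\qquad
\|\bp_r\|^2=(N/Q-1)\tau_{r-1},\\
\|\bm_r\|^2=(Q-1)Y\tau_{r-1},\qquad
\langle\bm_r,\bp_r\rangle=hY\tau_{r-1}.
\end{gathered}
\end{equation}
All other pairs among the five vectors have disjoint supports.
The same count shows that blocks built from different pairs of chains are
orthogonal. It also shows that $\bk_r=X\bm_r+Y\bc_r$ satisfies
\begin{equation}
\label{eq:k}
Q^2\|\bk_r\|^2=\bigl((Q-1)X+Y\bigr)\tau_r\qquad(r\ge\gamma).
\end{equation}

For a root $z$ of \eqref{eq:quad}, let $\bar z=a-z$ be the other root, and define
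\begin{align*}
\bg_r(z)&=(z-Q)\bt_r+hQ\,\bk_r&&(r\ge\gamma),\\
\bff_r(z)&=(z-1)\bc_r-\bm_r-h^{-1}(z-Q)\bp_r&&(r>\gamma).
\end{align*}
Note that $\bg_r(z)=0$ for $r>n-\gamma$, and $\bff_r(z)=0$ for $r>n+1-\gamma$.

\begin{lem}
\label{lem:eigen}
The vectors $\bg_r(z_\pm)$ and $\bff_r(z_\pm)$ are mutually orthogonal and span
$\tilde{\mathcal{B}}$. For $\bg_r=\bg_r(z)$ and $\bff_r=\bff_r(z)$ we have
\begin{align}
&F\bg_r=h^{-1}Q(z-Q)\bg_r,&&F\bff_r=-(qh)^{-1}Q(z-Q)\bff_r,\label{eq:F}\\
&(z-qQ)R\bg_r=(z-Q)\bg_{r+1}+Q\Delta\bff_{r+1},&&R\bff_r=\bff_{r+1},\label{eq:R}\\
&\|\bg_r\|^2=(z-Q)(z-\bar z)\tau_r,
&&h^2\|\bff_r\|^2=(z-1)(z-Q)(z-\bar z)\tau_{r-1}.\label{eq:norm}
\end{align}
\end{lem}

\begin{proof}
Lemma~\ref{lem:table} and \eqref{eq:z1} give
\[
F\bk_r=\bigl((Q-1)X+Y\bigr)\bt_r=-h^{-2}(z-Q)(\bar z-Q)\bt_r .
\]
Since $a=z+\bar z$, the formula for $F\bg_r$ follows.
In $F\bff_r$ the coefficient of $\bt_r$ is $0$ and that of $\bm_r$ is
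$(qh)^{-1}Q(z-Q)$. With $\Theta=Q((z-1)X+Y)$, the coefficients of $\bc_r$ and
$\bp_r$ are
\[
-\frac{h\Theta}{q}-\frac{(z-Q)(N-Q)}{qh}
\quad\text{and}\quad
\frac{\Theta}{q}-\frac{(z-Q)(Q^2-N)}{qh^2}.
\]
By \eqref{eq:z2} they equal $-(qh)^{-1}Q(z-Q)(z-1)$ and $(qh^2)^{-1}Q(z-Q)^2$.
This proves \eqref{eq:F}. The formula for $R\bff_r$ is immediate. Next,
\begin{equation}
\label{eq:Rg}
\begin{aligned}
R\bg_r={}&(z-Q)\bt_{r+1}+Q(z-Q+hX)\bm_{r+1}\\
&+Q(z-Q+hY)\bc_{r+1}-h^{-1}Q\Delta\bp_{r+1},
\end{aligned}
\end{equation}
and \eqref{eq:z3} turns this into the first formula of \eqref{eq:R}.

Let $z'\in\{z,\bar z\}$. By \eqref{eq:k} and \eqref{eq:z1},
$\langle\bg_r(z),\bg_r(z')\rangle=(z-Q)(z'-\bar z)\tau_r$.
By \eqref{eq:gram}, $\langle\bk_r,\bff_r(z')\rangle=0$, and
$\langle\bff_r(z),\bff_r(z')\rangle/\tau_{r-1}$ equals
\[
(z-1)(z'-1)X+(z+z'-Q-1)Y+h^{-2}(z-Q)(z'-Q)(N/Q-1).
\]
This is an affine function of $z'$. Its slope is $h^{-2}(z-Q)(z-1)$ by
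\eqref{eq:z2}, and its value at $z'=1$ is $h^{-2}(z-Q)(z-1)(1-\bar z)$ by
\eqref{eq:z4}. So it equals $h^{-2}(z-Q)(z-1)(z'-\bar z)$.
This proves orthogonality and \eqref{eq:norm}.

Since $z_+\neq z_-$, the span of our vectors contains $\bt_r$ and $\bk_r$ for
$r\ge\gamma$. It contains $h\bc_r-\bp_r$ and $h\bm_r-(Q-1)\bp_r$ for $r>\gamma$.
The block is nonzero only for $\gamma\le r\le n+1-\gamma$.
At $r=\gamma$ it is spanned by $\bt_r$ and $\bk_r$.
For $\gamma<r\le n-\gamma$ the four vectors suffice, because $(Q-1)X+Y>0$.
At $r=n+1-\gamma$, both $\bt_r$ and at least one of $\bm_r,\bc_r$ vanish, so the
last two vectors suffice.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $\psi$ and the two chains vary. For each $(\rho,\alpha,\beta)\in L$ we get
$\kappa(\rho,\alpha,\beta)$ blocks in each graph, and all blocks in one graph are
mutually orthogonal. By Lemma~\ref{lem:fourier}, the vectors $\bc_r$ span all
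functions on $\X''$, and the vectors $\bo_r$ span all functions on $\X^0$.
Hence the orthogonal complement of the blocks is the same space $\mathcal{C}$ of
functions on $\X'$ in both graphs, and it is a module for both.
The graphs induce the same subgraph on $\X'$, with the same distances from $\fx$.
So the two actions on $\mathcal{C}$ agree. It remains to identify the blocks.

Consider $\tilde{\mathcal{B}}$ first. For each root $z$, the span of the
$\bg_r(z)$ and $\bff_r(z)$ is invariant under $F$ and $R$ by
Lemma~\ref{lem:eigen}. The factor $z-qQ$ in \eqref{eq:R} vanishes for a nonzero
$\bg_r$ only if $\alpha=\beta$ and $r=n-\alpha$, and then $R\bg_r=0$ by
\eqref{eq:Rg}. The two spans are orthogonal complements in $\tilde{\mathcal{B}}$,
so they are also invariant under $R^*$, and thus they are modules.
Normalize the nonzero vectors. By \eqref{eq:BS}, \eqref{eq:XY} and \eqref{eq:F},
the diagonal entries of $q^{-\rho}B$ are \eqref{eq:gg} and \eqref{eq:ff}.
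By \eqref{eq:R}, \eqref{eq:norm} and $h^4\tau_r=\phi(Q)\tau_{r-1}$, the squares of
the off-diagonal entries are \eqref{eq:off}. The entries $(g_r,g_{r+1})$ and
$(f_r,f_{r+1})$ are positive. The sign of $(g_r,f_{r+1})$ does not depend on $r$,
and can be absorbed into the $f_r$.
If $\alpha\ne\beta$ and $z\neq1$, we obtain $W(\rho,\alpha,\beta,z)$.

In the remaining cases $z$ is a root of $\phi$, and the $\bg_r$ and the $\bff_r$
span separate modules. By \eqref{eq:norm}, the vectors that drop out are those
with $Q=z$, and all $\bff_r$ if $z=1$. The entries for the $\bg_r$ are those of
Definition~\ref{df:G} for $\rho$, with $\phi_G(u)=\phi(u)(u-qz)/(u-z)$.
The entries for the $\bff_r$ are those of Definition~\ref{df:G} for $\rho+1$, with
index $r-1$ and $\phi_G(u)=\phi(u)(u-z/q)/(u-z)$.
If $\alpha>\beta=0$ and $z=1$, this gives $G(\rho,1,\alpha)$.
If $\alpha=\beta$, the root $q^{n+1-\alpha}$ gives
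$G(\rho,\alpha,\alpha)\oplus G(\rho+1,\alpha,\alpha)$, and the root $q^\alpha$ gives
$G(\rho,\alpha+1,\alpha)\oplus G(\rho+1,\alpha,\alpha-1)$.

Now consider $\mathcal{B}$. By Proposition~\ref{prop:grass} it is a direct sum of
modules $G$, so by Lemma~\ref{lem:iso} it suffices to find the eigenvalues of $F$
on each level. By Lemma~\ref{lem:table},
\[
F\bt_r=h^{-1}Q(a-2Q)\bt_r+Q^2X(\bm_r+\bo_r),\qquad F(\bm_r+\bo_r)=Q\bt_r .
\]
These two vectors vanish unless $\beta\le r\le n-\beta$. For such $r$, both are
nonzero if $\alpha<r\le n-\al... 
```

Correction to the layout: the paper continues from the last displayed formula as follows.

```latex
These two vectors vanish unless $\beta\le r\le n-\beta$. For such $r$, both are
nonzero if $\alpha<r\le n-\alpha$, and the eigenvalues on their span are
$h^{-1}Q(\zeta-Q)$ with $\zeta=q^{n+1-\alpha}$ and $\zeta=q^\alpha$.
At $r=\alpha$ and at $r=n+1-\alpha$ only one of them is nonzero, and the eigenvalue
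is the one with $\zeta=q^{n+1-\alpha}$.
The corresponding eigenvalues of $q^{-\rho}E^*_{\rho+r}BE^*_{\rho+r}$ are
\eqref{eq:gg} with $z=\zeta$. They are exactly the diagonal entries of
$G(\rho,\alpha,\beta)$ and $G(\rho,\alpha+1,\beta)$.

Modulo $\bt_r$ and $\bm_r+\bo_r$ we have
\[
F\bp_r\equiv\frac{Q^2-N}{qh}\bp_r+\frac{N}{q}\bo_r,\qquad
F\bo_r\equiv\frac{QY}{q}(\bp_r-h\bo_r).
\]
These vectors vanish unless $\alpha<r\le n+1-\alpha$, which we now assume.
Let $\beta>0$. For $\beta<r\le n-\beta$ they are independent in the quotient, since
the Gram determinant of $\bm_r,\bp_r$ is a positive multiple of $Y(N+1-b)>0$ by
\eqref{eq:gram} and \eqref{eq:z4}. The eigenvalues are then
$-(qh)^{-1}Q(\zeta-Q)$ with $\zeta=q^{n+1-\beta}$ and $\zeta=q^\beta$.
At $r=\beta$ only $\bo_r$ survives, at $r=n+1-\beta$ only $\bp_r$ survives, and in
both cases $\zeta=q^\beta$.
If $\beta=0$, then $v_j$ is constant, $\bm_r=[r]\bp_r$ and $\bp_{n+1}=0$.
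The quotient is then spanned by $\bo_r$ for $r\le n$, and $\zeta=N=q^{n+1-\beta}$.
In all cases we obtain \eqref{eq:ff} with $z=\zeta$, that is, the diagonal entries
of $G(\rho+1,\alpha,\beta)$ and $G(\rho+1,\alpha,\beta-1)$.
Hence $\mathcal{B}\cong\mathcal{B}(\rho,\alpha,\beta)$.
\end{proof}

\section{Relations between subconstituents of twisted Grassmann graphs
and of Grassmann graphs}
\label{sec:sub}
The $i$-th {\it subconstituent} of $\Gamma$ or $\tG$ is the subgraph induced on the
vertices at distance $i$ from $\fx$. The corresponding subconstituents of the two
graphs have the same order and the same valency. Their spectra always differ.

\begin{thm}
\label{thm:sub}
Let $1\le i\le D$. The eigenvalues of the $i$-th subconstituent of $\tG$ with
respect to $\fx\in\X'$ are the numbers $h^{-2}(\theta-2q^{D+1})-[D+1]$, where
$\theta$ runs over the diagonal entries of $B$ on level $i$ of the modules in
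Theorem~\ref{thm:main} (1), counted with the multiplicities given there.
At least one of them is irrational, whereas all eigenvalues of the $i$-th
subconstituent of $\Gamma$ are rational.
\end{thm}

\begin{proof}
The adjacency operator of the subconstituent is $E^*_iAE^*_i$, which is diagonal in
the bases of Definitions~\ref{df:G} and~\ref{df:W}. This gives the first assertion
and, with Proposition~\ref{prop:grass}, the assertion about $\Gamma$.
The module $W(0,0,1,z_+)$ is nonzero on each of the levels $1,\ldots,D$.
Its diagonal entries are non-constant affine functions of $z_+$ with rational
coefficients. For these parameters the discriminant of \eqref{eq:quad} is
$h^2([D+1]^2-4[D])$. The number $[D+1]^2-4[D]$ lies strictly between
$([D+1]-2)^2$ and $[D+1]^2$, and its parity differs from that of $([D+1]-1)^2$.
So it is not a square, and $z_+$ is irrational.
\end{proof}

For $i=1$, which is the case studied in~\cite{BFK}, the theorem gives the following
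spectrum. The multiplicities sum to $q[D][D+1]$, and the trace is $0$.
\[
\begin{array}{lll}
\text{module}&\text{eigenvalue}&\text{multiplicity}\\ \hline
G(0,0,0)&q(q+1)[D]-1&1\\
G(0,1,0)&q[D]-q-1&q^D\\
G(0,1,1)&-q-1&q[D]([D]-1)\\
G(1,0,0)&-1&(q^D-1)[D+1]-[D]+1\\
W(0,1,0,z_+)&q[D]-1&[D]-1\\
W(0,0,1,z_\pm)&h^{-1}q(z_\pm-q)-1\quad&[D]-1\ \text{each}
\end{array}
\]

\appendix
\section{Some formulas}
\label{sec:formula}
The following well-known fact is a consequence of $\sL=\sU^*$ and of the relation
$\sL\sU-\sU\sL=([\ell-j]-[j])I$ on $j$-dimensional subspaces.

\begin{prop}[cf.~\cite{Dun,Sri}]
\label{prop:chain}
The space of functions on the subspaces of $\mathbb{F}_q^\ell$ has an orthogonal
basis of real-valued functions that is a disjoint union of chains, with
$\mu_\ell(\beta)$ chains of type $\beta$ for $0\le\beta\le\ell/2$.
A chain of type $\beta$ is a sequence $v_\beta,\ldots,v_{\ell-\beta}$, with $v_j$
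supported on the $j$-dimensional subspaces, such that for $j\ge\beta$
\[
\sU v_j=v_{j+1},\qquad \sL v_j=Y_jv_{j-1},\qquad
h^2Y_j=q^\beta+q^{\ell+1-\beta}-q^j-q^{\ell+1-j}.
\]
Here $v_j=0$ for $j<\beta$ and for $j>\ell-\beta$. In particular
$\|v_j\|^2=Y_j\|v_{j-1}\|^2$ for $j>\beta$.
By duality the same holds with $\sU$ and $\sL$ interchanged and with codimension in
place of dimension.
\end{prop}

\begin{lem}
\label{lem:z}
Let $(\rho,\alpha,\beta)\in L$, define $X=X_r$ and $Y=Y_r$ by \eqref{eq:XY}, and let
$z,\bar z$ be the roots of \eqref{eq:quad}. Then
\begin{gather}
\label{eq:shift}
h(qX_{r+1}-X)=a-(q+1)Q,\qquad h(Y_{r-1}-Y)=Q/q-N/Q,\\
\label{eq:z1}
(z-Q)(\bar z-Q)=\Delta-h^2QX=-h^2\bigl((Q-1)X+Y\bigr),\\
\label{eq:z2}
h^2Q\bigl((z-1)X+Y\bigr)=(z-Q)(Qz-N),\\
\label{eq:z3}
\begin{aligned}
(z-qQ)(z-Q+hX)&=qh(z-Q)X_{r+1}-\Delta,\\
(z-qQ)(z-Q+hY)&=qh(z-Q)Y_{r+1}+\Delta(z-1),
\end{aligned}\\
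\label{eq:z4}
(z-1)(\bar z-1)=N+1-b=(Q-1)(N/Q-1)-h^2Y .
\end{gather}
If $\alpha\neq\beta$, the roots are real and satisfy \eqref{eq:zrange}.
\end{lem}

\begin{proof}
The identities \eqref{eq:shift} follow directly from \eqref{eq:XY}.
For \eqref{eq:z1} and \eqref{eq:z4}, use $z+\bar z=a$, $z\bar z=N+\Delta$ and
$h^2(X-Y)=\Delta$. The left side of \eqref{eq:z2} is $z(aQ-Q^2-N)-Q\Delta$, and
substituting $\Delta=az-z^2-N$ gives the right side.
By the first identity in \eqref{eq:shift} and its analogue for $Y$, the two
identities \eqref{eq:z3} reduce to
\[
(z-Q)(a-z-Q)+h^2QX=\Delta,\qquad (z-Q)(b-z-Q)+h^2QY=-\Delta(z-1).
\]
Their left sides are $az-z^2-N$ and $bz-z^2-N$, so both follow from
\eqref{eq:quad}.

Let $\alpha\neq\beta$. For $r=\gamma$ and for $r=n+1-\gamma$ we have $Q>1$, and one
of $X,Y$ is zero while the other is positive. So \eqref{eq:z1} is negative at these
two points. Hence the roots are real, with $z_-<q^\gamma$ and $z_+>q^{n+1-\gamma}$.
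Finally, \eqref{eq:z4} equals $(q^\beta-1)(q^{n+1-\beta}-1)$, which is non-negative
and vanishes only for $\beta=0$.
\end{proof}

\begin{lem}
\label{lem:mu}
For $0\le\alpha\le(n+1)/2$ and $0\le\beta\le n/2$,
\begin{gather*}
\mu_{n+1}(\alpha)=\mu_n(\alpha)+\mu_n(\alpha-1)+(q^n-1)\mu_{n-1}(\alpha-1),\\
\mu_{n+1}(\beta)+\mu_{n+1}(\beta+1)\le(q^{n+1}-1)\mu_n(\beta).
\end{gather*}
\end{lem}

\begin{proof}
The equality follows from the Goldman--Rota identity (see~\cite{Sri})
\[
\qbinom{n+1}{j}=\qbinom{n}{j}+\qbinom{n}{j-1}+(q^n-1)\qbinom{n-1}{j-1}.
\]
The left side of the inequality is at most
$\qbinom{n+1}{\beta+1}=\frac{q^{n+1}-1}{q^{\beta+1}-1}\qbinom{n}{\beta}$.
This settles $\beta=0$. For $\beta\ge1$, use $q^{\beta+1}-1\ge3$ and
$\mu_n(\beta)=\frac{q^{n+1-\beta}-q^\beta}{q^{n+1-\beta}-1}\qbinom{n}{\beta}
\ge\frac12\qbinom{n}{\beta}$.
\end{proof}

\end{document}
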